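\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{An Elementary Approach to the Classification of\\
Locally-APN Niho-Type Power Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $q=2^m$ with $m\geq2$. Wang and Zhang recently showed that the power
function $x^{s(q-1)+1}$ on $\F_{q^2}$ is locally-APN exactly when
$s\equiv(2^k+1)^{-1}\pmod{q+1}$ for some $k$ with
$\gcd(k,m)=\gcd(2^k+1,q+1)=1$. Their proof rests on the Casse--Glynn
classification of $(q+1)$-arcs in $\mathrm{PG}(3,q)$, on the stabilizers of
these arcs, and on earlier differential computations. We give a short,
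self-contained proof that uses none of these results. The locally-APN
property says that certain explicit maps are bijections onto $\F_q^*$, so
their values add up to zero. Expanding these sums gives a factorization
$uv=2^m$ in the integers, and the exponent is read off from $u$. The
argument proves both directions and includes the case $m=2$.

\section{Introduction}

The resistance of a substitution box to differential cryptanalysis
\cite{BS} is measured by its difference distribution table \cite{Nyberg}.
For a function $F$ on a finite field of characteristic two, the entries of
this table are the numbers
\[
D_F(a,b)=|\{x: F(x+a)+F(x)=b\}|,
\]
and $F$ is almost perfect nonlinear (APN) if $D_F(a,b)\leq2$ whenever
$a\neq0$. A power function satisfies
\begin{equation}\label{eq:scale}
D_F(a,b)=D_F(1,b/F(a))\qquad(a\neq0).
\end{equation}
Following Blondeau, Canteaut, and Charpin \cite{BCC}, it is called
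\emph{locally-APN} if $\max_{b\notin\F_2}D_F(1,b)=2$.

Let $q=2^m$ with $m\geq2$. The Niho-type power functions on $\F_{q^2}$ are
the maps $F_s(x)=x^{s(q-1)+1}$, where $s$ is a residue modulo $q+1$. Xie et
al.\ \cite{Xie} showed that $F_s$ is locally-APN for
$s\equiv(2^k+1)^{-1}$ with $\gcd(k,m)=\gcd(2^k+1,q+1)=1$, and a computer
search found no other examples for $m\leq10$. Cui, Luo, and Xiang
\cite{CLX} related the locally-APN property to four-valued Walsh spectra,
and thereby to a conjecture of Dobbertin, Felke, Helleseth, and Rosendahl
\cite{DFHR}. This led them to the following statement.

\begin{conjecture}[{\cite[Conjecture 1]{CLX}}]\label{con}
If $F_s$ is locally-APN, then
$s\equiv2^r(2^r+\varepsilon)^{-1}\pmod{q+1}$, where $\varepsilon=\pm1$,
$1\leq r<m$, and $\gcd(r,m)=\gcd(2^r+\varepsilon,q+1)=1$.
\end{conjecture}

Wang and Zhang \cite{WZ} proved the conjecture. They observed that the
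graph of a locally-APN function $F_s$ defines a $(q+1)$-arc in
$\mathrm{PG}(3,q)$. They then applied the classification of these arcs by
Casse and Glynn \cite{CG} and the description of their stabilizers in
\cite{CP}, and found $s$ by comparing eigenvalues. For $m=2$, and for the
converse, they rely on \cite{Xie}. Earlier, Chen, Huang, and Wu \cite{CHW}
had determined which of the sets $\{[1:z:z^t:z^{t+1}]:z^{q+1}=1\}$ are
projectively equivalent to arcs of $\mathrm{PG}(3,q)$, also by means of the
Casse--Glynn theorem and eigenvalues. Our parameter $t$ below is the one in
their model.

The aim of this paper is to prove the full classification from the basic
properties of finite fields alone. We keep from \cite{WZ} the idea of
passing to the linear independence of four points of the graph. We then
express this independence by saying that certain maps $R_c$ are bijections
onto $\F_q^*$. The new step is Lemma~\ref{lem:key}: the mere fact that the
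values of each $R_c$ have sum zero forces $t$ to be a power of $2$ modulo
$q+1$. This lemma replaces the classification of arcs, their stabilizers,
and the eigenvalue comparison. Sufficiency follows from the same maps in a
few lines. Summing the values of a bijection is of course a classical
device. It is the first case of Hermite's criterion \cite{LN}, which Glynn
\cite{Glynn} applied to ovals, and it is an additive counterpart of the
product in Segre's lemma of tangents \cite{Segre}.

Section~\ref{sec:perm} translates the locally-APN property into the
bijectivity of the maps $R_c$. Section~\ref{sec:class} deduces the
classification, and Section~\ref{sec:concl} contains closing remarks.

\section{A Characterization of the Locally-APN Property by Bijections}
\label{sec:perm}

Throughout, $q=2^m$ with $m\geq2$, and
\[
n=q+1,\qquad U=\{w\in\F_{q^2}:w^n=1\},\qquad T(x)=x+x^q.
\]
Congruences are modulo $n$, and linear algebra is over $\F_q$. Since
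$\gcd(q-1,n)=1$, each element of $\F_{q^2}^*$ is uniquely a product
$\lambda w$ with $\lambda\in\F_q^*$ and $w\in U$. In particular, any two
distinct elements of $U$ form a basis of $\F_{q^2}$. For $w\in U$ we have
$w^q=w^{-1}$. Hence $T(w)=w+w^{-1}\in\F_q$ vanishes only for $w=1$, and
\begin{equation}\label{eq:polar}
F_s(\lambda w)=\lambda w^{1-2s}\qquad(\lambda\in\F_q,\ w\in U).
\end{equation}

We begin by excluding degenerate exponents. The next lemma is known
\cite{CLX}; we include a direct proof.

\begin{lemma}\label{lem:gcd}
If $F_s$ is locally-APN, then $\gcd(s,n)=\gcd(s-1,n)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $F_{1-s}(x)=F_s(x)^q$. So $F_{1-s}$ is locally-APN as
well, and it is enough to treat $\gcd(s,n)$. The identity map is not
locally-APN, so $w^{-2s}$ takes some value $b\neq1$ on $U$. The set
$W=\{w\in U:w^{-2s}=b\}$ has $\gcd(s,n)$ elements and does not contain $1$.
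Moreover, $F_s(x)=bx$ for $x\in\F_qW$.

Suppose that $|W|>1$, so that $|W|\geq3$ because $n$ is odd. Given
$w\in W$, choose another $w'\in W$ and write $1=\lambda w+\mu w'$ with
$\lambda,\mu\in\F_q$. Then $\lambda\neq0$, as $w'\notin\F_q$, and
$x=\lambda w$ satisfies $F_s(x)+F_s(x+1)=b$. Different $w$ give different
$x$. Thus $D_{F_s}(1,b)\geq3$ with $b\notin\F_2$, a contradiction.
\end{proof}

When the conclusion of Lemma~\ref{lem:gcd} holds, $t\equiv(1-s)s^{-1}$
satisfies
\begin{equation}\label{eq:t}
s(t+1)\equiv1,\qquad\gcd(t,n)=1.
\end{equation}
For the rest of this section, assume \eqref{eq:t}. Put $G(x)=(x,F_s(x))$
and
\[
p(z)=G(z^{t+1})=(z^{t+1},z^{t-1})\quad(z\in U),\qquad
f(z)=\frac{T(z^t)}{T(z)}\in\F_q^*\quad(z\in U\setminus\{1\}).
\]
Since $z\mapsto z^{t+1}$ permutes $U$, the nonzero multiples of the $n$
vectors $p(z)$ are exactly the vectors $G(x)$ with $x\neq0$. Here $G(x)$
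and $G(y)$ are multiples of the same $p(z)$ if and only if $x/y\in\F_q$.

\begin{lemma}\label{lem:dep}
Any three of the vectors $p(z)$ are linearly independent. For distinct
$\alpha,\beta,z,z'\in U$, the vectors $p(\alpha),p(\beta),p(z),p(z')$ are
dependent if and only if
\[
\frac{f(z/\alpha)}{f(z/\beta)}=\frac{f(z'/\alpha)}{f(z'/\beta)}.
\]
\end{lemma}

\begin{proof}
For distinct $\alpha,\beta\in U$, consider the linear form
$L_{\alpha,\beta}(X,Y)=T\bigl(\alpha^{-t}(X/\beta+\beta Y)\bigr)$ on
$\F_{q^2}^2$. As $z^{t+1}/\beta+\beta z^{t-1}=z^t\,T(z/\beta)$, we have
\[
L_{\alpha,\beta}(p(z))=T\bigl((z/\alpha)^t\bigr)\,T(z/\beta).
\]
Hence $L=(L_{\alpha,\beta},L_{\beta,\alpha}):\F_{q^2}^2\to\F_q^2$ vanishes
at $p(\alpha)$ and $p(\beta)$, while
\begin{equation}\label{eq:L}
L(p(z))=T(z/\alpha)\,T(z/\beta)\cdot\bigl(f(z/\alpha),f(z/\beta)\bigr)\neq0
\qquad(z\neq\alpha,\beta).
\end{equation}
The map $L$ is onto. Indeed, the values
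$L(\beta^2Y,Y)=\bigl(0,T(\beta^{-t}\alpha^{-1}(\alpha+\beta)^2Y)\bigr)$
fill the second coordinate axis, and the first is filled by symmetry. So
$\ker L$ has dimension two and has the basis $p(\alpha),p(\beta)$. Both
assertions now follow from \eqref{eq:L}.
\end{proof}

For $c\in U\setminus\{1\}$, define
\[
R_c:U\setminus\{1,c^{-1}\}\longrightarrow\F_q^*,\qquad
R_c(z)=\frac{f(z)}{f(cz)}.
\]

\begin{theorem}\label{thm:crit}
Under \eqref{eq:t}, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $F_s$ is locally-APN.
\item[\rm(ii)] Any four of the vectors $p(z)$ are linearly independent.
\item[\rm(iii)] $R_c$ is a bijection for every $c\in U\setminus\{1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (ii) says that the graph of $F_s$ defines a $(q+1)$-arc in
$\mathrm{PG}(3,q)$. The equivalence of (i) and (ii) is due to Wang and
Zhang \cite{WZ}, who obtain it from their theorem on $\F_q$-homogeneous
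functions together with results of \cite{CLX,Xie}. The proof below uses
their way of pairing four points, and handles the exceptional output
differences $0$ and $1$ directly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i)$\Rightarrow$(ii). Suppose that four of the vectors $p(z)$ are
dependent. By Lemma~\ref{lem:dep}, all four coefficients of the relation
are nonzero. So $G(y_1)+\dots+G(y_4)=0$ for some pairwise independent
$y_1,\dots,y_4\in\F_{q^2}$. Fix $i\neq j$ and put
$(a,b)=G(y_i)+G(y_j)$. Then $a\neq0$, and $y_1,\dots,y_4$ all solve
$F_s(x+a)+F_s(x)=b$. By (i) and \eqref{eq:scale}, either $b=0$ or
$b=F_s(a)$. The second case gives $G(y_i)+G(y_j)=G(a)$ with $y_i,y_j,a$
pairwise independent, contrary to Lemma~\ref{lem:dep}. Thus $b=0$, that is,
$F_s(y_i)=F_s(y_j)$ for all $i,j$.

By \eqref{eq:polar}, it follows that $y_i=\lambda w_i$ with a common
$\lambda\in\F_q^*$ and distinct $w_i\in U$. Then $w_1+w_2=w_3+w_4\neq0$.
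Raising this to the power $q$ gives
$(w_1+w_2)/(w_1w_2)=(w_3+w_4)/(w_3w_4)$, so $w_1w_2=w_3w_4$. The four $w_i$
are therefore roots of one quadratic polynomial, which is impossible.

(ii)$\Rightarrow$(i). Put $\Delta(x)=F_s(x)+F_s(x+1)$, and note that
$\Delta=1$ on $\F_q$. By (ii), a vector has at most one expression as a sum
of nonzero multiples of one or two distinct $p(z)$. For $x\notin\F_q$, the
expression $(1,\Delta(x))=G(x)+G(x+1)$ has two terms, whereas $(1,1)=p(1)$
has one. Hence $\Delta(x)\neq1$, and $\Delta(x)$ determines $\{x,x+1\}$. So
$D_{F_s}(1,b)\leq2$ for all $b\neq1$. Equality holds for $(q^2-q)/2>1$ of
these $b$, and thus for some $b\notin\F_2$.

(ii)$\Leftrightarrow$(iii). We have
$f(z/\alpha)/f(z/\beta)=R_{\alpha/\beta}(z/\alpha)$. By
Lemma~\ref{lem:dep}, (ii) therefore says that every $R_c$ is injective. The
domain and codomain of $R_c$ both have $q-1$ elements.
\end{proof}

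\section{Classification of Locally-APN Niho-Type Power Functions}
\label{sec:class}

We can now prove the classification. Its sufficiency part is the theorem of
Xie et al.\ \cite{Xie}, and its necessity part is the theorem of Wang and
Zhang \cite{WZ}.

\begin{theorem}\label{thm:main}
Let $q=2^m$ with $m\geq2$. The function $F_s(x)=x^{s(q-1)+1}$ is
locally-APN over $\F_{q^2}$ if and only if
\[
s\equiv(2^k+1)^{-1}\pmod{q+1}
\]
for an integer $k$ with $1\leq k\leq2m-1$ and
$\gcd(k,m)=\gcd(2^k+1,q+1)=1$.
\end{theorem}

The following lemma produces the power of $2$. Note that $f$ and $R_c$
depend only on $t$.

\begin{lemma}\label{lem:key}
Let $\gcd(t,n)=1$. If the sum of $R_c(z)$ over
$z\in U\setminus\{1,c^{-1}\}$ is zero for every $c\in U\setminus\{1\}$,
then $t\equiv\pm2^e$ for some $e$ with $1\leq e<m$.
\end{lemma}

\begin{proof}
Since $n$ is odd, there are \emph{even} integers $u,v$ with
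\[
0<u,v<n,\qquad u\equiv\pm t,\qquad uv\equiv\pm1.
\]
We shall show that $uv=q$. For $h\in\{u,v\}$, put
\[
I_h=\{\pm1,\pm3,\dots,\pm(h-1)\},\qquad A_h(z)=\sum_{i\in I_h}z^i .
\]
The elements of $I_h$ are distinct modulo $n$, because their differences
are even and smaller than $2n$ in absolute value. We have $A_h(1)=0$, since
$|I_h|=h$ is even, and $T(z)A_h(z)=T(z^h)$ on $U$ by telescoping. As
$T(z^{-1})=T(z)$, we obtain for $z\in U\setminus\{1\}$
\[
f(z)=\frac{T(z^u)}{T(z)}=A_u(z),\qquad
\frac1{f(z)}=\frac{T(z^{uv})}{T(z^u)}=A_v(z^u).
\]
It follows that
\begin{equation}\label{eq:sum}
\sum_{z\in U}A_u(z)\,A_v(c^uz^u)=0\qquad\text{for all }c\in U.
\end{equation}
For $c\neq1$ this is the hypothesis, as the terms with $z=1$ and $z=c^{-1}$
vanish. For $c=1$ the term with $z=1$ vanishes and the other $q$ terms
equal $1$.

The sum $\sum_{z\in U}z^\ell$ is $1$ if $n\mid\ell$ and is $0$ otherwise.
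Expanding \eqref{eq:sum} therefore gives
\[
\sum_{j\in I_v}N_j\,c^{uj}=0\qquad\text{for all }c\in U,
\]
where $N_j\in\{0,1\}$ is the number of $i\in I_u$ with $i+uj\equiv0$. The
characters $c\mapsto c^{uj}$ of $U$, for $j\in I_v$, are distinct and hence
linearly independent over $\F_{q^2}$. So every $N_j$ is zero, that is,
\begin{equation}\label{eq:none}
i+uj\not\equiv0\qquad\text{for all }i\in I_u,\ j\in I_v.
\end{equation}

Now let $j\geq1$ be the odd integer nearest to $n/u$, and put $i=n-uj$.
Since $n/u$ is not an integer, $|i|<u$. Also $i$ is odd, so $i\in I_u$. By
\eqref{eq:none}, $j\notin I_v$, which means that $j\geq v+1$. Consequently
\[
n=uj+i>u(v+1)-u=uv.
\]
But $uv\geq4$ and $uv\equiv\pm1$, so $uv=n-1=2^m$. As $u,v\geq2$, we
conclude that $u=2^e$ with $1\leq e<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First consider the maps $R_c$ when $t\equiv2^k$ with $k\geq1$. In this case
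$f(z)=T(z)^{2^k-1}$, so
\[
R_c(z)=M_c(z)^{2^k-1},\qquad\text{where}\quad
M_c(z)=\frac{T(z)}{T(cz)}=c\left(\frac{z+1}{cz+1}\right)^2 .
\]
For $c\neq1$, the last formula shows that $M_c$ is injective, so it maps
$U\setminus\{1,c^{-1}\}$ bijectively onto $\F_q^*$. Since
$\gcd(2^k-1,q-1)=2^{\gcd(k,m)}-1$, we get
\begin{equation}\label{eq:bij}
R_c\text{ is a bijection}\iff\gcd(k,m)=1.
\end{equation}

If $s$ and $k$ are as in the theorem, then $t=2^k$ satisfies \eqref{eq:t},
and $F_s$ is locally-APN by \eqref{eq:bij} and Theorem~\ref{thm:crit}.

Conversely, let $F_s$ be locally-APN. By Lemma~\ref{lem:gcd}, some $t$
satisfies \eqref{eq:t}, and by Theorem~\ref{thm:crit}, every $R_c$ is a
bijection onto $\F_q^*$. The elements of $\F_q^*$ have sum zero because
$q>2$. Lemma~\ref{lem:key} thus gives $t\equiv\pm2^e$ with $1\leq e<m$.
Since $-1\equiv2^m$, we have $t\equiv2^k$ for $k=e$ or $k=m+e$. Now
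\eqref{eq:bij} gives $\gcd(k,m)=1$. Finally, \eqref{eq:t} gives
$\gcd(2^k+1,n)=1$ and $s\equiv(2^k+1)^{-1}$.
\end{proof}

To recover the form in Conjecture~\ref{con}, put $r=m-e$. Then
$\gcd(r,m)=1$ and $t\equiv\varepsilon2^{-r}$ for a sign $\varepsilon$, so
\eqref{eq:t} becomes $s(2^r+\varepsilon)\equiv2^r$.

\section{Conclusion}\label{sec:concl}

We have given a self-contained proof of the classification of locally-APN
Niho-type power functions in characteristic two, for all $m\geq2$. Once the
locally-APN property is expressed through the bijections $R_c$, the sum of
their values shows that $t$ is a power of $2$ modulo $q+1$, and the
coprimality of $k$ and $m$ is the condition for a power map to permute
$\F_q^*$.

The proof of Lemma~\ref{lem:key} depends on the monomial form of $F_s$, so
it does not reprove the Casse--Glynn theorem for general arcs. It would be
interesting to know whether similar sums restrict the exponents of
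locally-APN Niho-type power functions in odd characteristic.

\end{document}
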